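\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Hall's Theorem On Prescribed Differences\\
And Its Extension To All Groups Of Odd Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the theorem of M.~Hall on the differences of two orderings of a finite abelian
group extends, up to conjugacy, to every group of odd order. If $C_1,\dots,C_n$ are conjugacy
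classes, not necessarily distinct, of a group of odd order $n$, then the group has orderings
$x_1,\dots,x_n$ and $y_1,\dots,y_n$ with $x_i^{-1}y_i\in C_i$ for all $i$ if and only if the
identity lies in the product $C_1\cdots C_n$. The same criterion holds whenever the quotient of
the group by its centre has order not divisible by four or is dihedral. We also show that the
criterion fails in every finite nonabelian group if the quotients are prescribed exactly, which
extends examples of Aliabadi. The proofs are elementary and constructive. Whether the criterion
holds up to conjugacy in every finite group remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a group of finite order $n$. An \emph{ordering} of $G$ is a sequence in which every
element of $G$ occurs exactly once. Two orderings $x_1,\dots,x_n$ and $y_1,\dots,y_n$ determine
the list of quotients $x_1^{-1}y_1,\dots,x_n^{-1}y_n$. Which lists arise in this way? For abelian
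groups M.~Hall~\cite{Hall} answered the question in 1952: they are the lists whose product is the
identity. We show that the same answer is correct in every group of odd order, and in many groups
of even order, if each quotient is prescribed up to conjugacy.

Hall's theorem was found again by Salzborn and Szekeres~\cite{SS}, and Fuchs~\cite{Fuchs}
treated infinite abelian groups. Ullman and Velleman~\cite{UV} give an account of these results
and of their connections with juggling sequences, scheduling and Latin squares. The theorem is
equivalent to the statement that for any $n-1$ elements $g_1,\dots,g_{n-1}$ of an abelian group
of order $n$ there are distinct $x_1,\dots,x_{n-1}$ for which the products $x_ig_i$ are distinct
as well. For a general group this statement is a special case of the conjecture of Aharoni and
Berger on rainbow matchings~\cite{AB}, applied to the $n-1$ perfect matchings
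$\{(x,xg_i):x\in G\}$.

In nonabelian groups the list that has received most attention is the one that contains every
element once. It is the subject of the Hall--Paige conjecture~\cite{HP}, now a theorem;
see~\cite{MP} for its history and for a generalization to large subsets of large groups. Goddyn
and Halasz~\cite{GH} proved that every finite group has two orderings with at least $n-1$
distinct quotients. These results do not address prescribed lists with repeated entries.
Aliabadi~\cite{Ali} recently took up the question of what remains of Hall's theorem for such
lists. He reformulated the problem as a tiling problem, and he showed that the condition that
the list has product $1$ in some order, which is always necessary, is not sufficient in the
groups $S_3\times K$ with $3\nmid|K|$.

The next theorem shows that this failure occurs in every nonabelian group, and that for a large
class of groups it disappears as soon as entries may be replaced by conjugates. We write $Z(G)$
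for the centre of $G$, and we count the Klein four-group among the dihedral groups.

\begin{theorem}\label{thm:main}
Let $G$ be a group of finite order $n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{main:a} Suppose that $G/Z(G)$ has order not divisible by $4$ or is dihedral, and let
$C_1,\dots,C_n$ be conjugacy classes of $G$. There are orderings $x_1,\dots,x_n$ and
$y_1,\dots,y_n$ of $G$ with $x_i^{-1}y_i\in C_i$ for all $i$ if and only if
$1\in C_1C_2\cdots C_n$.
\item\label{main:b} If $G$ is any nonabelian group, then there are $g_1,\dots,g_n\in G$ with
$g_1\cdots g_n=1$ such that no two orderings of $G$ satisfy $x_i^{-1}y_i=g_i$ for all $i$.
\end{enumerate}
\end{theorem}

For abelian $G$ the classes are single elements, and part~\ref{main:a} is Hall's theorem. The
hypothesis of part~\ref{main:a} holds for all groups of odd order, for all groups whose order is
twice an odd number, for all dihedral, dicyclic and semidihedral groups, and for the direct
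product of any of these with an abelian group. There is no lower bound on $n$ and no restriction
on the multiplicities of the classes. To our knowledge, the version of the problem with
conjugacy classes has not been treated before.

\begin{corollary}\label{cor:main}
Let $G$ be as in Theorem~\ref{thm:main}\ref{main:a}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{cor:a} For any $g_1,\dots,g_{n-1}\in G$ there are distinct elements
$x_1,\dots,x_{n-1}$ and distinct elements $y_1,\dots,y_{n-1}$ such that $x_i^{-1}y_i$ is
conjugate to $g_i$ for all $i$.
\item\label{cor:b} For $g_1,\dots,g_n\in G$, there are two orderings of $G$ with $x_i^{-1}y_i$
conjugate to $g_i$ for all $i$ if and only if
\[
  \sum_{\chi}\frac{\chi(g_1)\cdots\chi(g_n)}{\chi(1)^{n-2}}\ne0,
\]
where $\chi$ runs over the irreducible complex characters of $G$.
\end{enumerate}
\end{corollary}

Our proof builds on Hall's exchange argument~\cite{Hall}. That argument can be read as
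reflecting the pairs $(x_i,y_i)$ along an alternating path, by a map $z\mapsto c-z$. In a
nonabelian group we use instead the maps $z\mapsto az^{-1}a$, which define Bruck's core of the
group~\cite{Bruck}. They preserve quotients only up to conjugacy, and therefore Hall's induction,
in which two arbitrary entries are replaced by two others with the same product, is no longer
available. We replace it by an induction in which one of the two old entries is always the
identity and one of the two new pairs is known exactly.

Section~\ref{sec:setting} introduces the terminology, proves
Theorem~\ref{thm:main}\ref{main:b}, and reduces the remaining assertions to two theorems about
groups in which the squares form a subgroup. The first of these is proved in
Section~\ref{sec:reflections}, which completes the case of odd order, and the second in
Section~\ref{sec:even}. In Section~\ref{sec:conclusion} we state what is left open.

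\section{Setting, statements and outline of the proofs}\label{sec:setting}

\subsection{Arcs, types and realizations}\label{subsec:arcs}

All groups are finite, and $n$ denotes the order of $G$. An \emph{arc} is a pair
$(x,y)\in G\times G$, with \emph{tail} $x$ and \emph{head} $y$; it is a \emph{loop} if $x=y$. Its
\emph{quotient} is $x^{-1}y$, and its \emph{type} is the conjugacy class of its quotient.
Multiplying the tail and the head on the left by the same element does not change the quotient.
We regard a \emph{permutation} of $G$ as a set of $n$ arcs with distinct tails and distinct
heads.

\begin{definition}\label{def:realize}
A list $g_1,\dots,g_k$ of elements of $G$ is \emph{admissible} in $G$ if there are conjugates
$g_i'$ of the $g_i$ with $g_1'\cdots g_k'=1$. A list $g_1,\dots,g_n$ is \emph{realizable} in $G$
if the arcs of some permutation of $G$ can be numbered so that the quotient of the $i$th arc is
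conjugate to $g_i$ for all $i$.
\end{definition}

The identity $uv=v(v^{-1}uv)$ shows that $CD=DC$ for any two conjugacy classes $C$ and $D$.
Hence admissibility does not depend on the order of the list. A concatenation of admissible
lists is admissible. In these terms, Theorem~\ref{thm:main}\ref{main:a} asserts that a list of
length $n$ is realizable if and only if it is admissible.

\subsection{The necessary condition and the need for conjugation}\label{subsec:necessary}

\begin{lemma}\label{lem:necessary}
In every group, every realizable list is admissible.
\end{lemma}

\begin{proof}
The arcs of a permutation form disjoint cycles. The quotients along a cycle, taken in the order
of the cycle, have product $1$. A realizable list is therefore, after reordering, a concatenation
of admissible lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:b}]
Choose $g,s\in G$ that do not commute, and put
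\[
  g_1\coloneqq gs,\qquad g_2\coloneqq s^{-1}g^{-1}s^2,\qquad g_3=\dots=g_n\coloneqq s .
\]
Then $g_1\cdots g_n=s^n=1$. Suppose that two orderings satisfy $y_i=x_ig_i$ for all $i$. The map
$x_i\mapsto y_is^{-1}$ is a bijection of $G$. It fixes $x_3,\dots,x_n$ and sends $x_1$ to
$x_1g\ne x_1$, so it exchanges $x_1$ and $x_2$. Thus $x_2=x_1g$ and $x_1=x_2s^{-1}g^{-1}s$, which
gives $gs^{-1}g^{-1}s=1$. This contradicts the choice of $g$ and $s$.
\end{proof}

\subsection{Polygons and squares}\label{subsec:polygons}

A \emph{polygon} is a sequence $(p_0,\dots,p_{k-1})$ of elements of $G$, where $k\ge1$. The $p_i$
are its \emph{vertices}; they need not be distinct and are always counted with multiplicity. Its
\emph{sides} are the $k$ arcs $(p_{i-1},p_i)$, $1\le i\le k$, where $p_k\coloneqq p_0$. If
$g_1'\cdots g_k'=1$, then the partial products $p_i\coloneqq g_1'\cdots g_i'$, with $p_0=1$, form
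a polygon whose sides have the quotients $g_1',\dots,g_k'$. Thus every admissible list, arranged
in any order, gives a polygon whose successive sides have the prescribed types.

Fix a subgroup $Z$ of $Z(G)$ and put
\[
  N\coloneqq\{\,cw^2:\ c\in Z,\ w\in G\,\}.
\]
This is the preimage in $G$ of the set of squares of $G/Z$. If $N$ is a subgroup, then it is
normal, and every element of $G/N$ has order at most two, so that $G/N$ is an elementary abelian
$2$-group.

The cycles of a permutation are polygons that together visit every element of $G$ once. The next
theorem shows that, as far as the types are concerned, it is enough to visit every coset of $N$
the right number of times.

\begin{theorem}\label{thm:polygons}
Suppose that $N$ is a subgroup of $G$. Let a family of polygons be given whose vertices include,
in total, exactly $|N|$ vertices in each coset of $N$. Then the list of the quotients of their
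$n$ sides is realizable.
\end{theorem}

To apply this theorem to an admissible list one has to arrange the list into suitable polygons.
We do so under the following hypothesis.

\begin{theorem}\label{thm:squares}
Let $Z$ be a subgroup of $Z(G)$, and suppose that in every subgroup $L$ of $G/Z$ the squares of
the elements of $L$ form a subgroup of index at most $4$ in $L$. Then every admissible list of
length $n$ is realizable in $G$.
\end{theorem}

\subsection{Deduction of the main theorem and its corollary}\label{subsec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:a}, assuming Theorem~\ref{thm:squares}]
By Lemma~\ref{lem:necessary} we only have to check the hypothesis of Theorem~\ref{thm:squares}
for $Z=Z(G)$. Let $L$ be a subgroup of $G/Z(G)$.

If $|L|$ is odd, every element of $L$ is a square. If $|L|$ is twice an odd number, then an
element of order two acts on $L$ by multiplication as an odd permutation, so $L$ has a subgroup
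of index two. This subgroup contains all squares, and it has odd order, so it is the set of
squares. Finally, a subgroup of a dihedral group is cyclic or dihedral. In a cyclic group the
squares form a subgroup of index at most $2$. In a dihedral group with rotation subgroup
$\langle r\rangle$ they form the subgroup $\langle r^2\rangle$, whose index is at most $4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For~\ref{cor:a}, append the entry $g_n\coloneqq(g_1\cdots g_{n-1})^{-1}$ and apply
Theorem~\ref{thm:main}\ref{main:a}. For~\ref{cor:b}, let $C_i$ be the class of $g_i$. By the
formula of Frobenius~\cite[Theorem~7.2.1]{Serre}, the number of tuples in
$C_1\times\dots\times C_n$ with product $1$ equals $|C_1|\cdots|C_n|/n$ times the displayed sum.
So the sum is nonzero exactly when $1\in C_1\cdots C_n$.
\end{proof}

\subsection{Outline of the proofs of Theorems~\ref{thm:polygons} and~\ref{thm:squares}}

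\subsubsection*{From polygons to a permutation}
We start from the identity permutation and insert the vertices of a polygon
$(p_0,\dots,p_{k-1})$ one at a time. Before $p_i$ is inserted, the permutation contains the arc
$(p_{i-1},p_0)$. If it also contains the loop at $p_i$, these two arcs can simply be replaced by
$(p_{i-1},p_i)$ and $(p_i,p_0)$. In general we only have an unused loop at some element $u$ of
the coset $p_iN$. We then choose a reflection of $G$ that exchanges $u$ and $p_i$
(Lemma~\ref{lem:reflection}) and apply it to the arcs of one alternating path. This preserves
their types and makes room for $(p_i,p_0)$ and for an arc of the same type as $(p_{i-1},p_i)$
(Lemma~\ref{lem:split}).

\subsubsection*{From a list to polygons}
If $G/Z$ has odd order, then $N=G$ and any polygon of the list will do. Otherwise we project the
list to the group $G/N$, which has order $2$ or $4$. If the images generate this group, then,
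with one exception, the list can be ordered so that its polygon visits all cosets equally often
(Lemma~\ref{lem:walk}). The other lists are handled by induction on $|G/Z|$, applied to the
direct product of a subgroup of $G$ with an abelian group (Lemma~\ref{lem:layers}).

\section{Reflections and groups of odd order}\label{sec:reflections}

In this section $Z$ is a subgroup of $Z(G)$, the set $N$ is assumed to be a subgroup, and we
prove Theorem~\ref{thm:polygons}.

\subsection{Reflections}\label{subsec:reflections}

A \emph{reflection} is a map $F\colon G\to G$ of the form
\[
  F(z)=c\,a\,z^{-1}a\qquad(a\in G,\ c\in Z).
\]
The \emph{mirror image} of an arc $(x,y)$ under $F$ is the arc $(F(y),F(x))$. Note that the roles
of the tail and the head are exchanged.

\begin{lemma}\label{lem:reflection}
Let $F$ be a reflection.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{refl:inv} $F(F(z))=z$ for all $z\in G$.
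\item\label{refl:type} Every arc has the same type as its mirror image under $F$.
\item\label{refl:coset} $F(z)\in zN$ for all $z\in G$.
\item\label{refl:exist} Conversely, any two elements $u,t$ of the same coset of $N$ are exchanged
by some reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{refl:inv} Since $c$ is central, $F(F(z))=ca\cdot c^{-1}a^{-1}za^{-1}\cdot a=z$.

\ref{refl:type} The mirror image of $(x,y)$ has the quotient
\[
  F(y)^{-1}F(x)=c^{-1}a^{-1}ya^{-1}\cdot cax^{-1}a=a^{-1}(yx^{-1})a ,
\]
and $yx^{-1}$ is conjugate to $x^{-1}y$.

\ref{refl:coset} The group $G/N$ is abelian, each of its elements is its own inverse, and
$c\in N$. Hence $caz^{-1}a$ and $z$ have the same image in it.

\ref{refl:exist} Write $tu^{-1}=cw^2$ with $c\in Z$ and $w\in G$, and put $a\coloneqq wu$. Then
$cau^{-1}a=cw^2u=t$, and by~\ref{refl:inv} this reflection also sends $t$ to $u$.
\end{proof}

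\subsection{Splitting an arc}\label{subsec:split}

The following lemma is the exchange step. It consumes one loop and splits an arc $(x,y)$ at a
point $t$, even if $t$ is already an end of other arcs. Only the type of the first part $(x,t)$
is retained, but the second part $(t,y)$ appears exactly. This is what allows us to iterate the
step.

\begin{lemma}\label{lem:split}
Let $M$ be a permutation of $G$ that contains two different arcs $(x,y)$ and $(u,u)$, let $F$ be
a reflection, and put $t\coloneqq F(u)$. Then there is a permutation of $G$ whose $n$ arcs are
\begin{enumerate}[label=\textup{(\roman*)}]
\item the arc $(t,y)$;
\item the arc $(x,t)$ or its mirror image under $F$;
\item for each of the other $n-2$ arcs of $M$, that arc or its mirror image under $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take two disjoint copies $G^-=\{z^-:z\in G\}$ and $G^+=\{z^+:z\in G\}$ of $G$, whose elements we
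call \emph{nodes}, and identify an arc $(v,w)$ with the edge $\{v^-,w^+\}$. The permutations of
$G$ are then the perfect matchings between $G^-$ and $G^+$. Define
\[
  \Phi(z^-)\coloneqq F(z)^+,\qquad \Phi(z^+)\coloneqq F(z)^- .
\]
By Lemma~\ref{lem:reflection}\ref{refl:inv}, $\Phi$ is an involution of the set of nodes. It
exchanges the two sides, so its orbits form a perfect matching $R$ between $G^-$ and $G^+$.
Moreover, $\Phi$ maps the edge of an arc to the edge of its mirror image.

Let $M_0$ be obtained from $M$ by deleting $(x,y)$ and $(u,u)$. It covers all nodes except the
four distinct nodes
\[
  x^-,\quad u^-,\quad y^+,\quad u^+ .
\]
Consider the multigraph whose edges are those of $M_0$ and those of $R$, a common edge being
taken twice. The four nodes above have degree one and all others have degree two. The component
of $u^+$ is therefore a path $P$ whose edges lie alternately in $R$ and in $M_0$, and whose
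first and last edges lie in $R$. In particular $P$ has an odd number of edges. Every edge joins
$G^-$ to $G^+$, so the other end of $P$ lies in $G^-$; it is $u^-$ or $x^-$.

The node set of $P$ is a union of edges of $R$ and is thus mapped to itself by $\Phi$. The edges
of $M_0$ on $P$ are disjoint and cover all nodes of $P$ except its two ends. Their images under
$\Phi$ are therefore disjoint and cover all nodes of $P$ except the images of the two ends.
Replace these edges by their images and keep the other edges of $M_0$, none of which meets $P$.
The result is a matching $M_1$ with $n-2$ edges, as required in~(iii). Its four uncovered nodes
are the images of the two ends of $P$ and the two uncovered nodes of $M_0$ outside $P$.

If $P$ ends at $u^-$, the uncovered nodes of $M_1$ are $t^-$, $t^+$, $x^-$ and $y^+$, and we add
the arcs $(t,y)$ and $(x,t)$. If $P$ ends at $x^-$, they are $t^-$, $F(x)^+$, $u^-$ and $y^+$,
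and we add the arcs $(t,y)$ and $(u,F(x))$. Since $u=F(t)$, the last arc is the mirror image of
$(x,t)$. In both cases we obtain a perfect matching with the stated arcs.
\end{proof}

\begin{example}\label{ex:S3}
Let $G=S_3=\langle r,s\mid r^3=s^2=1,\ srs=r^{-1}\rangle$, so that $Z=\{1\}$ and
$N=\langle r\rangle$. Let $M$ consist of the cycle $r^2\to1\to s\to sr\to r^2$ and of the loops
at $r$ and $sr^2$. We split $(x,y)=(sr,r^2)$ at the point $t=1$, which already lies on the cycle,
using the loop at $u=r$. The reflection $F(z)=r^2z^{-1}r^2$ exchanges $1$ and $r$ and fixes the
other four elements. The path $P$ is
\[
  r^+,\quad 1^-,\quad s^+,\quad s^-,\quad (sr)^+,\quad (sr)^- ,
\]
and it ends at $x^-$. Its arcs $(1,s)$ and $(s,sr)$, with quotients $s$ and $r$, are replaced by
$(s,r)$ and $(sr,s)$, with the conjugate quotients $sr$ and $r^2$. We add $(t,y)=(1,r^2)$ and
$(u,F(x))=(r,sr)$. The new permutation has the cycles $r^2\to1\to r^2$ and $r\to sr\to s\to r$
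and the loop at $sr^2$.
\end{example}

\subsection{Inserting the polygons}\label{subsec:insert}

\begin{proof}[Proof of Theorem~\ref{thm:polygons}]
We treat the polygons one after another, and the vertices of each polygon in their order. We
maintain a permutation of $G$ whose arcs are of three kinds: \emph{finished} arcs, \emph{reserve}
loops, and, while a polygon is being treated, one \emph{open} arc. The following two conditions
will hold after every step.
\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I1} The finished arcs correspond bijectively to the sides treated so far, and each
has the type of its side.
\item\label{I2} In every coset of $N$, the number of reserve loops equals the number of vertices
not yet treated.
\end{enumerate}
At the start we take the identity permutation and declare all its loops to be reserve loops.
Then~\ref{I2} is the hypothesis of the theorem.

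\emph{The first vertex.} Let $(p_0,\dots,p_{k-1})$ be the next polygon. By~\ref{I2} there is a
reserve loop $(u,u)$ with $u\in p_0N$. Multiply all vertices of the polygon on the left by
$up_0^{-1}\in N$. This changes neither the quotients of the sides nor, as $N$ is normal, the
cosets of the vertices. So we may assume that $p_0=u$. We declare $(p_0,p_0)$ to be the open arc
and the vertex $p_0$ to be treated.

\emph{The other vertices.} Let $1\le i\le k-1$, and suppose that the open arc is
$(p_{i-1},p_0)$. By~\ref{I2} there is a reserve loop $(u,u)$ with $u\in p_iN$, and by
Lemma~\ref{lem:reflection}\ref{refl:exist} there is a reflection $F$ with $F(u)=p_i$. Apply
Lemma~\ref{lem:split} with $(x,y)=(p_{i-1},p_0)$. In the new permutation the arc $(p_i,p_0)$
of~(i) becomes the open arc, the arc of~(ii) becomes the finished arc of the side
$(p_{i-1},p_i)$, and each arc of~(iii) takes over the role of the arc from which it arose. The
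vertex $p_i$ is now treated.

Condition~\ref{I1} is preserved by Lemma~\ref{lem:reflection}\ref{refl:type}. The mirror image of
a loop $(z,z)$ is the loop at $F(z)$, which lies in the same coset by
Lemma~\ref{lem:reflection}\ref{refl:coset}. Hence the number of reserve loops drops by one in
$p_iN$ and is unchanged in the other cosets, and~\ref{I2} is preserved too.

\emph{The last side.} When all vertices of the polygon have been treated, the open arc is
$(p_{k-1},p_0)$. This is the last side of the polygon, and we declare it finished.

After the last polygon there is no open arc, and by~\ref{I2} there is no reserve loop. All $n$
arcs are finished, and~\ref{I1} gives the assertion.
\end{proof}

If $G/Z(G)$ has odd order and $Z=Z(G)$, then $N=G$, and Theorem~\ref{thm:polygons} applies to the
polygon of any admissible list of length $n$. With Lemma~\ref{lem:necessary} this proves
Theorem~\ref{thm:main}\ref{main:a} for these groups, which include all groups of odd order and
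all abelian groups.

\section{Squares of index two and four}\label{sec:even}

In this section we prove Theorem~\ref{thm:squares}.

\subsection{Splitting a list into realizable lists}\label{subsec:layers}

We shall have to cut a long admissible list into shorter admissible lists. This can be done by
realizing it in a larger group.

\begin{lemma}\label{lem:layers}
Let $H$ be a group and $A$ an abelian group of order $k$, and suppose that every admissible list
of length $k|H|$ in $H\times A$ is realizable. Then every admissible list of length $k|H|$ in $H$
can be partitioned into $k$ lists of length $|H|$, each of which is realizable in $H$.
\end{lemma}

\begin{proof}
Let the entries be $h_i$. The list of the elements $(h_i,1)$ is admissible in $H\times A$, so it
is realized by a permutation of $H\times A$. A conjugate of $(h_i,1)$ has the form $(h_i',1)$
with $h_i'$ conjugate to $h_i$ in $H$. Hence every arc has its tail and its head in the same set
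$H\times\{a\}$, and the arcs in each of these $k$ sets project to a permutation of $H$.
\end{proof}

\subsection{Balanced walks}\label{subsec:walks}

Let $V$ be an abelian group, written additively. A sequence $v_1,\dots,v_{m|V|}$ with sum zero is
\emph{balanced} if the partial sums $v_1+\dots+v_i$, $0\le i<m|V|$, take every value in $V$
exactly $m$ times. We think of the $v_i$ as the steps of a closed walk that starts at $0$.

\begin{lemma}\label{lem:walk}
Let $V$ be an elementary abelian $2$-group of order $2$ or $4$, and let $m\ge1$. Every list of
$m|V|$ elements that generates $V$ and has sum zero can be arranged into a balanced sequence,
unless $|V|=4$ and each nonzero element of $V$ occurs in the list exactly once.
\end{lemma}

\begin{proof}
We use the following observation. For $1\le j\le2m-1$ there is a word in two letters that starts
with a prescribed letter, contains each letter $m$ times, and changes its letter exactly $j$
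times. Indeed, such a word has $j+1$ runs, of which $\lceil(j+1)/2\rceil$ belong to the first
letter and $\lfloor(j+1)/2\rfloor$ to the second, and both numbers lie between $1$ and $m$.

\emph{Order two.} The number $a$ of nonzero entries is even and satisfies $2\le a\le2m$. Take a
word in the two elements of $V$ that starts with $0$ and has $a-1$ changes, and close it by a
step back to $0$. This last step is nonzero, because $a-1$ is odd. The steps of the resulting
walk form a balanced sequence with exactly $a$ nonzero entries.

\emph{Order four.} Let the nonzero elements $\alpha,\beta,\gamma$ occur $a\ge b\ge c$ times,
respectively. As the sum is zero, $a$, $b$ and $c$ have the same parity, and as the list
generates $V$, we have $b\ge1$.

Suppose that $b\ge2$. The steps $\alpha,\beta,\alpha,\beta$ form a cycle through all of $V$. If
$m\ge2$, the other $4(m-1)$ entries have sum zero. By Lemma~\ref{lem:layers} and the abelian case
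proved in Section~\ref{sec:reflections}, they are the differences of the arcs of $m-1$
permutations of $V$. The cycle and these permutations together form a connected directed
multigraph on $V$ in which all indegrees and outdegrees equal $m$. The steps of an Euler circuit
starting at $0$ form the required sequence.

Suppose that $b=1$. Then $c=1$ and $a$ is odd, and since $a=1$ is excluded, $3\le a\le4m-2$.
Write $a=a'+a''$ with $1\le a',a''\le2m-1$. The walk first follows a word of length $2m$ in
$\{0,\alpha\}$ that starts with $0$ and has $a'$ changes. It then takes the step $\beta$, follows
a word of length $2m$ in $\{\beta,\gamma\}$ that starts at the element reached and has $a''$
changes, and ends with the step $\gamma$. Every change in either word is a step $\alpha$, so the
steps are exactly the entries of the list. Their sum is zero, so the walk is closed, and by the
choice of the two words it is balanced.
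\end{proof}

\subsection{The induction}\label{subsec:induction}

\begin{proof}[Proof of Theorem~\ref{thm:squares}]
We use induction on $|G/Z|$, over all pairs $(G,Z)$ that satisfy the hypothesis. Applied to
$L=G/Z$, the hypothesis shows that $N$ is a subgroup and that $V\coloneqq G/N$ has order $1$, $2$
or $4$. Put $m\coloneqq|N|$, so that $n=m|V|$. Let $g_1,\dots,g_n$ be an admissible list.
Replacing its entries by conjugates, we may assume that $g_1\cdots g_n=1$. If $|V|=1$, which
includes the case $|G/Z|=1$, we apply Theorem~\ref{thm:polygons} to the polygon of partial
products. From now on let $|V|>1$.

The induction hypothesis is used in the following form.
\begin{quote}
$(\ast)$\quad Let $H$ be a proper subgroup of $G$ that contains $Z$. Then every list of length
$k|H|$ that is admissible in $H$ can be partitioned into $k$ lists of length $|H|$ that are
realizable in $H$.
\end{quote}
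To see this, let $A$ be a cyclic group of order $k$. The subgroup $Z\times A$ is central in
$H\times A$, and the quotient is isomorphic to the proper subgroup $H/Z$ of $G/Z$. Hence the pair
$(H\times A,Z\times A)$ satisfies the hypothesis of the theorem and is covered by the induction,
and $(\ast)$ follows from Lemma~\ref{lem:layers}.

Let $v_i$ be the image of $g_i$ in $V$. Conjugate elements have the same image, and the sum of
the $v_i$ is zero.

\emph{Case 1: the $v_i$ do not generate $V$.} Then all $g_i$ lie in a subgroup $H$ of index two
that contains $N$. Their product is $1$, so the list is admissible in $H$, and by $(\ast)$ it
splits into two lists that are realized by permutations of $H$. Multiply the arcs of the second
permutation on the left by a fixed element outside $H$. Together with the arcs of the first they
form a permutation of $G$ that realizes the list.

\emph{Case 2: the $v_i$ can be arranged into a balanced sequence.} Arrange the list in this
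order, and choose conjugates of its entries whose product in this order is $1$. The polygon of
partial products has exactly $m$ vertices in each coset of $N$, and Theorem~\ref{thm:polygons}
applies.

\emph{Case 3: neither of the above.} By Lemma~\ref{lem:walk}, $V=\{0,\alpha,\beta,\gamma\}$ has
order four, and each of $\alpha,\beta,\gamma$ occurs once among the $v_i$. After reordering the
list and passing to conjugates again, we may assume that $(v_1,v_2,v_3)=(\alpha,\beta,\gamma)$
and $g_1\cdots g_n=1$. Then $e\coloneqq g_1g_2g_3$ lies in $N$, and
\[
  e,\ 1,\ 1,\ g_4,\ \dots,\ g_n
\]
is a list of $4m$ elements of $N$ with product $1$. By $(\ast)$ with $H=N$, and by
Lemma~\ref{lem:necessary}, it splits into four admissible lists of length $m$. One of them, say
$B$, contains none of the first three entries. The concatenation of the other three is
admissible. It remains admissible in $G$ when the entries $e,1,1$ are replaced by $g_1,g_2,g_3$,
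because every conjugate of $e$ is a product of conjugates of $g_1$, $g_2$ and $g_3$.

The original list is thus the union of the admissible list $B$, which consists of $m$ elements of
$N$, and of an admissible list $B'$, which consists of $g_1,g_2,g_3$ and $3m-3$ elements of $N$.
Arrange $B'$ so that its images in $V$ are
\[
  \underbrace{0,\dots,0}_{m-1},\ \alpha,\ \underbrace{0,\dots,0}_{m-1},\ \beta,\
  \underbrace{0,\dots,0}_{m-1},\ \gamma .
\]
The corresponding polygon has $m$ vertices in each of the cosets $0$, $\alpha$ and
$\alpha+\beta=\gamma$. A polygon of $B$ has its $m$ vertices in $N$, and we move it into the
coset $\beta$ by a left multiplication. Theorem~\ref{thm:polygons}, applied to these two
polygons, shows that the list is realizable.
\end{proof}

By Subsection~\ref{subsec:deduction}, Theorem~\ref{thm:main} and Corollary~\ref{cor:main} are now
proved.

\section{Concluding remarks}\label{sec:conclusion}

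For the groups of Theorem~\ref{thm:main}\ref{main:a}, the condition $1\in C_1\cdots C_n$ is the
only obstruction to prescribing the conjugacy classes of the quotients of two orderings. The
proof is constructive. If $k\coloneqq|G/Z(G)|$ is odd, the decomposition needed in
Lemma~\ref{lem:reflection}\ref{refl:exist} is $g=g^{-k}\bigl(g^{(k+1)/2}\bigr)^2$, and each of
the $n-1$ applications of Lemma~\ref{lem:split} follows a single path. Given representatives of
the classes with product $1$, the two orderings are therefore found with $O(n^2)$ group
operations.

We have not settled the following two problems.

\emph{Arbitrary finite groups.} Is every admissible list of length $|G|$ realizable in every
finite group $G$? We know no counterexample. The smallest group outside the scope of
Theorem~\ref{thm:squares} is $A_4$. The limitation of our method is that a reflection can
exchange $u$ and $t$ only if $tu^{-1}$ is a square modulo the centre. The map $z\mapsto az^{-1}b$
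with arbitrary $a$ and $b$ would also preserve types, but it need not be an involution, and the
proof of Lemma~\ref{lem:split} does not apply to it.

\emph{Exact quotients for lists of length $n-1$.} Theorem~\ref{thm:main}\ref{main:b} shows that
conjugation cannot be removed from the criterion for lists of length $n$, but it says nothing
about shorter lists. The conjecture of Aharoni and Berger~\cite{AB} predicts that
Corollary~\ref{cor:main}\ref{cor:a} holds in every finite group with $x_i^{-1}y_i=g_i$. Our
argument does not give this, since each reflection conjugates the quotients along its path.

\end{document}
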